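# Exponential Gaps in the Hierarchy of Multi-time Quantum Processes with Classical Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Multi-time quantum processes form a strict hierarchy of memoryless, mixed memoryless, classical memory, separable and general processes. Strictness alone does not say how well one class can imitate the next. Here, we quantify all four gaps, in terms of generalised robustness, for a $d$-level system probed at $N$ times. The first two are exactly $d^{2N-3}$ and $d^{N-2}$, and the last is $d^{2N-3}$ up to a factor polynomial in $N$. The gap between classical memory and separability is exponential in $N$ already for qubits. For large $d$ its base is at least $(1-o(1))\,d/\ln d$, and it cannot exceed $d$. We also settle two questions left open by Taranto, Quintino, Murao and Milz. Separable processes need not arise from circuits of separable channels, which adds a level to the hierarchy. Classical memory admits inner and outer semidefinite approximations that converge at an explicit rate for any number of times.

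## 1 Introduction

An environment that interacts repeatedly with a quantum system can carry information from one interaction to the next. Whether that information is classical matters both for modelling noise and for building devices, since a classical record is far easier to keep than a quantum state. Quantum combs [1], also called process tensors [2], allow this question to be posed using observations of the system alone.

Giarmatzi and Costa [3] defined quantum processes with classical memory and proposed to detect quantum memory through entanglement of the Choi operator. Nery *et al.* [4] studied the robustness of two-time processes and found a separable one that needs quantum memory. Such behaviour can even be certified device-independently [5]. Taranto, Quintino, Murao and Milz [6] proved that, for three or more times,

$$\mathtt{M}\subsetneq\mathtt{MM}\subsetneq\mathtt{CM}\subsetneq\mathtt{SEP}\subsetneq\mathtt{QM}.\tag{1}$$

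These are the memoryless, mixed memoryless, classical memory, separable and general processes, respectively. More recently, Zambon and Soares-Pinto [7] bounded the distance of a process from the memoryless set in terms of the system and memory dimensions.

The examples behind Eq. (1) involve at most three times. They do not show how far apart neighbouring classes are for long processes, and in particular how much is lost when $\mathtt{CM}$ is replaced by the more convenient set $\mathtt{SEP}$. Reference [6] also left two explicit questions. Does every separable process arise from separable channels? Can $\mathtt{CM}$ be approximated systematically from inside and outside? Semidefinite programming (**SDP**) hierarchies have since been developed for channel discrimination with limited memory [8], building on Ref. [9], and for states over two times [10].

Here, we show that every inclusion in Eq. (1) is exponentially wide. We determine three of the four exponents exactly and the remaining one to leading order in $d$. The central example is a separable process that passes a simple test with certainty, while classical memory does little better than guessing. We then answer the first question negatively and the second positively, with no bound on the size of the classical memory.

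Section 2 fixes the setting. Section 3 presents the quantitative hierarchy and its additional level, and Sec. 4 gives the SDP characterisation. The longer proofs are in the appendices.

## 2 Multi-time Quantum Processes

### 2.1 Framework

A system of dimension $d\ge2$ is probed at $N\ge2$ times. The process first emits a system $B_0$. At each step $j=1,\dots,N-1$ it receives a system $A_j$ and emits a system $B_j$. In the notation of Ref. [6], $A_j=j^{\mathtt o}$ and $B_j=(j+1)^{\mathtt i}$. We call $B_0$ *site* $0$ and $A_jB_j$ *site* $j$, with Hilbert spaces $\mathcal H_j$.

Maps are identified with their unnormalised Choi operators. A *channel* on site $j\geq1$ is thus an operator $\mathsf L\ge0$ with $\mathrm{tr}_{B_j}\mathsf L=\mathbb 1$. An *instrument* is a finite family of positive operators summing to a channel. A *process* is an operator $\mathsf C=\mathsf C_{N-1}\ge0$ on all sites such that

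$$\mathrm{tr}_{B_j}\mathsf C_j=\mathsf C_{j-1}\otimes\mathbb 1_{A_j}\quad(1\le j\le N-1),\qquad \mathrm{tr}\,\mathsf C_0=1,\tag{2}$$

where $\mathsf C_j$ acts on sites $0,\dots,j$. These operators form the set $\mathtt{QM}$. The *Choi state* $\hat{\mathsf C}=\mathsf C/d^{N-1}$ is prepared by feeding half of a maximally entangled pair into each step.

A *test* interacts with one run of a process and then accepts or rejects. Either outcome has probability $\mathrm{tr}(\mathsf T\mathsf C)$ for a suitable $\mathsf T\ge0$ [1].

### 2.2 Types of Memory and Their Comparison

**Definition 1** ([3, 4, 6]). A process belongs to

- $\mathtt M$ if it equals $\rho\otimes\mathsf L_1\otimes\dots\otimes\mathsf L_{N-1}$ for a state $\rho$ and channels $\mathsf L_j$;
- $\mathtt{MM}$ if it is a convex combination of processes in $\mathtt M$;
- $\mathtt{SEP}$ if it is a sum of tensor products, over the sites, of positive operators;
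- $\mathtt{CM}$ if it has the form

$$\mathsf C=\sum_h\rho^{(h_0)}\otimes\mathsf L_1^{(h_1|h_0)}\otimes\dots\otimes\mathsf L_{N-1}^{(h_{N-1}|h_{<N-1})}.\tag{3}$$

In Eq. (3), the $\rho^{(h_0)}\ge0$ sum to a state, and $\{\mathsf L_j^{(h_j|h_{<j})}\}_{h_j}$ is an instrument for every record $h_{<j}=(h_0,\dots,h_{j-1})$. The alphabets are finite but otherwise arbitrary.

**Definition 2.** The *gap* between two sets of processes $\mathtt X\subseteq\mathtt Y$ is

$$\Gamma(\mathtt X,\mathtt Y)=\sup_{\mathsf C\in\mathtt Y}\ \inf\{g:\ \mathsf C\le g\,\mathsf D\text{ for some }\mathsf D\in\mathtt X\}.$$

The infimum is one plus the generalised robustness of $\mathsf C$. Indeed, $\mathsf C\le g\mathsf D$ means that $\mathsf D$ is a mixture containing $\mathsf C$ with weight $1/g$. If some test accepts $\mathsf C\in\mathtt Y$ with certainty and accepts every member of $\mathtt X$ with probability at most $1/g$, then $\Gamma(\mathtt X,\mathtt Y)\ge g$.

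## 3 Exponential Hierarchy of Memory Effects for Multi-time Quantum Processes

Our bounds involve the constant

$$\lambda_d=\max_{p=1,2,\dots}\left[\frac1d\binom{d+p-1}{p}\right]^{1/p},\tag{4}$$

which satisfies $1<\lambda_d\le d$. The choice $p=3$ gives $\lambda_2\ge2^{1/3}$. The choice $p=\lceil\ln d\rceil$ and Stirling's formula give

$$\lambda_d\ge \frac{d}{(d\,p!)^{1/p}}=(1-o(1))\frac d{\ln d}\qquad(d\to\infty).$$

**Theorem 1.** *For all $d,N\ge2$,*

$$\Gamma(\mathtt M,\mathtt{MM})=d^{2N-3},\tag{5}$$

$$\Gamma(\mathtt{MM},\mathtt{CM})=d^{N-2},\tag{6}$$

$$\frac{\lambda_d^N}{(dN)^{7\sqrt N}}\le\Gamma(\mathtt{CM},\mathtt{SEP})\le d^{N-1},\tag{7}$$

$$\frac{d^{2N-3}}{45N^2\log_2N}\le\Gamma(\mathtt{SEP},\mathtt{QM})\le d^{2N-3}.\tag{8}$$

As $N,d\to\infty$, the four exponents $N^{-1}\log_d\Gamma$ therefore tend to $2,1,1,2$. Equation (6) contains both the two-time equality $\mathtt{MM}=\mathtt{CM}$ [3, 4] and its failure from three times onwards [6].

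All the upper bounds follow from the first lemma.

**Lemma 1.** *We have $\Gamma(\mathtt M,\mathtt{MM})\le d^{2N-3}$ and*

$$\Gamma(\mathtt{MM},\mathtt{CM})\le d^{N-2},\qquad\Gamma(\mathtt{MM},\mathtt{SEP})\le d^{N-1},\qquad\Gamma(\mathtt{MM},\mathtt{QM})\le d^{2N-3}.$$

**Lemma 2.** *The bounds on $\Gamma(\mathtt M,\mathtt{MM})$ and $\Gamma(\mathtt{MM},\mathtt{CM})$ are attained.*

Both lemmas are elementary and are proved in App. A. The extremal processes are a repeated random Weyl unitary and a classical delay line.

The main difficulty is the lower bound in Eq. (7). A two-time example has gap at most $d$, so placing copies of it one after another gives at most $d^{N/2}$. To approach $d^N$, we use a product basis that is easy to measure backwards in time and very hard to measure forwards. Call a measurement of $n$ qudits *sequential* if it measures qudits $1,\dots,n$ in this order, choosing each positive operator-valued measure (**POVM**) according to the earlier outcomes.

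**Lemma 3.** *For every $n$ there is an orthonormal basis $\{\psi_x\}$ of $(\mathbb C^d)^{\otimes n}$, consisting of fully product vectors, such that every sequential measurement identifies a uniformly random $\psi_x$ with probability at most*

$$\beta_n=28\,d^2n^2\lambda_d^{-n}.$$

*Measuring the qudits in the reverse order identifies $\psi_x$ with certainty.*

This is a form of nonlocality without entanglement [11], and its simplest instance is the two-qubit basis of Groisman and Vaidman [12]. The closest many-body result we know is due to Liu [13], who used net arguments to bound the information that one-pass local measurements extract from random product states of qubits. Our application needs an exactly orthonormal basis and a nearly optimal bound on the guessing probability.

In the proof (App. B), the basis of each qudit is a random function of the labels of all later qudits. We show that, whatever has been observed so far, only $O(dn)$ strings of later labels can belong to an unusually likely candidate. Adapting the measurements to so few strings gains only a polynomial factor.

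Now let a process store its inputs in blocks of $n\approx\sqrt N$, measure each block in this basis, and announce the result while it receives the next block. Its Choi operator is separable because the basis is a product basis. This leads to the following statement, also proved in App. B.

**Lemma 4.** *There are a process in $\mathtt{SEP}$ and a test that accepts it with certainty, but accepts each process in $\mathtt{CM}$ with probability at most $(dN)^{7\sqrt N}\lambda_d^{-N}$. The test only prepares product states and measures in the computational basis.*

A single run thus separates the two classes with exponentially small error, and the experimenter needs no quantum memory. The logarithm in $\lambda_d$ cannot be removed by a better choice of basis (App. B).

**Lemma 5.** *For any orthonormal product basis of $n$ qudits and any integer $q\ge1$, measuring each qudit in an independent Haar-random basis identifies a uniformly random basis vector with probability at least*

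$$\left[\frac{q}{(d+q-1)(1+4^q/d)}\right]^n.$$

*For $q=\lfloor\log_4(d/\ln d)\rfloor$ and $d\to\infty$, the bracket is $(1-o(1))(\log_4d)/d$.*

For the last gap, we show that a random process with a small environment has almost the least possible overlap with product vectors. Gross, Flammia and Eisert [14] proved the analogous fact for Haar-random states, which however do not satisfy Eq. (2).

**Lemma 6.** *Let $g=d^{2N-3}/(45N^2\log_2N)$. There is a process $\mathsf C$, with environment dimension at most $\frac32d^2N^2\log_2N$, such that $\mathsf C\le g'\mathsf S$ with $\mathsf S\in\mathtt{SEP}$ implies $g'\ge g$. For each $\varepsilon\in(0,1)$, some test accepts $\mathsf C$ with probability at least $1-\varepsilon$ and each separable process with probability at most $1/(\varepsilon g)$.*

The proof is in App. C. Lemmas 1, 2, 4 and 6 together establish Thm. 1.

### 3.1 Separable Circuits Revisited

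A system-environment channel is *separable* if it has Kraus operators $\alpha_k\otimes\gamma_k$, with $\alpha_k$ acting on the environment and $\gamma_k$ on the system.

**Definition 3.** A process is a *separable-channel circuit* if it is generated from an arbitrary initial system-environment state by one separable channel per step, followed by discarding the environment. The environment may have any finite dimension at each time. These processes form the set $\mathtt{SCC}$.

Reference [6] proved $\mathtt{SCC}=\mathtt{SEP}$ for two times and asked whether this persists. It fails from three times onwards, and the gap grows exponentially.

**Theorem 2.** *For all $d\ge2$ and $N\ge3$, we have $\mathtt{CM}\subsetneq\mathtt{SCC}\subsetneq\mathtt{SEP}$. Moreover,*

$$\Gamma(\mathtt{CM},\mathtt{SCC})\le d,\qquad\Gamma(\mathtt{SCC},\mathtt{SEP})\ge\Gamma(\mathtt{CM},\mathtt{SEP})/d.$$

*Proof.* Storing the record $h$ in orthogonal environment states gives $\mathtt{CM}\subseteq\mathtt{SCC}$. In a separable-channel circuit, each sequence of Kraus labels contributes a product over the sites, so $\mathtt{SCC}\subseteq\mathtt{SEP}$.

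We next show that *a separable-channel circuit with a separable initial state lies in $\mathtt{CM}$*. Given an initial label, we may take the environment to be in a pure state. Whenever it is in a pure state $e$, the next step acts on the system through the Kraus operators $\|\alpha_ke\|\gamma_k$. These form an instrument, since

$$\sum_k\|\alpha_ke\|^2\gamma_k^\dagger\gamma_k=\langle e|\sum_k\alpha_k^\dagger\alpha_k\otimes\gamma_k^\dagger\gamma_k|e\rangle=\mathbb 1.$$

The new environment state $\alpha_ke/\|\alpha_ke\|$ is again pure and determined by the record. Induction gives Eq. (3).

An arbitrary initial state $\xi$ satisfies $\xi\le d\,\xi'$, where $\xi'$ is the separable state obtained by dephasing $B_0$ [see Eq. (10)]. The process depends linearly and positively on $\xi$, so $\Gamma(\mathtt{CM},\mathtt{SCC})\le d$. The other bound follows from $\Gamma(\mathtt{CM},\mathtt{SEP})\le\Gamma(\mathtt{CM},\mathtt{SCC})\,\Gamma(\mathtt{SCC},\mathtt{SEP})$.

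For strictness, we use a variant of the example of Ref. [4]. Let $\{e_a^c\}_a$ be the computational basis for $c=0$ and the Fourier basis for $c=1,\dots,d-1$. Write $P_a^c=|e_a^c\rangle\langle e_a^c|$ and define, on $B_0A_1B_1$,

$$\mathsf W=\frac1d\sum_{a,c}P_a^c\otimes|c\rangle\langle c|\otimes|a\rangle\langle a|.$$

This arises from a maximally entangled initial state and the Kraus operators $\langle\bar e_a^c|\otimes|a\rangle\langle c|$. Consider the test that picks $c\in\{0,1\}$ uniformly, measures $B_0$ in basis $c$, feeds in $|c\rangle$, and accepts if $B_1$ displays the outcome. It always accepts $\mathsf W$. It accepts a two-time process in $\mathtt{CM}$ with probability at most

$$\max_{a,a'}\tfrac12\|P_a^0+P_{a'}^1\|=\tfrac12(1+d^{-1/2})<1.$$

Appending steps that discard their input and emit $|0\rangle$ therefore gives a process in $\mathtt{SCC}\setminus\mathtt{CM}$.

Now delay the example: emit $|0\rangle$ on $B_0$, discard $A_1$, place $\mathsf W$ on $B_1A_2B_2$, and pad as before. The result is separable. In any circuit for it the initial state is a product, because its marginal on $B_0$ is pure. If the process were in $\mathtt{SCC}$, it would thus be in $\mathtt{CM}$. Feeding $|0\rangle$ into step 1 and treating $(h_0,h_1)$ as an initial label would then give $\mathsf W\in\mathtt{CM}$, a contradiction. ∎

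## 4 Computational Characterisations

By Lem. 4, optimising a test over $\mathtt{SEP}$ can overestimate what classical memory achieves by an exponential factor. We now construct relaxations whose gap to $\mathtt{CM}$ tends to one.

#### $\mathtt{CM}$: SDP Hierarchy Characterisation

We use symmetric extensions [15] and the rounding of Navascués, Owari and Plenio [16]. For two times, the construction is essentially the single-copy hierarchy of Ref. [8], and such rounding is also used in Ref. [10]. For more times, the obstacle is that the intermediate factors in Eq. (3) preserve the trace only on average, conditioned on an unbounded record. We capture this by constraining *one* copy of the present site jointly with *all* copies of the past.

**Definition 4.** An operator $\mathsf C$ belongs to $\mathtt{CM}_k$ if there is a state $X$ on

$$\mathrm{Sym}^k(\mathcal H_0)\otimes\dots\otimes\mathrm{Sym}^k(\mathcal H_{N-2})\otimes\mathcal H_{N-1}$$

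whose marginal on one copy of each site is $\mathsf C/d^{N-1}$, and which satisfies

$$X_{<j,A_j}=X_{<j}\otimes\mathbb 1_{A_j}/d\qquad(1\le j\le N-1).\tag{9}$$

Here $X_{<j}$ is the marginal on all copies of sites $0,\dots,j-1$, and $X_{<j,A_j}$ also retains one copy of $A_j$.

These are semidefinite constraints on one matrix with at most $(k+1)^{Nd^2}$ rows. For $k=1$ they reduce to Eq. (2), so $\mathtt{CM}_1=\mathtt{QM}$. Let $\Phi_k$ act trivially on the last site, and on every other site as the depolarising map

$$Y\mapsto\frac{kY+\mathrm{tr}(Y)\mathbb 1}{k+\dim\mathcal H_j}.$$

**Theorem 3.** *For all $d,N\ge2$ and $k\ge1$,*

$$\Phi_k(\mathtt{CM}_k)\subseteq\mathtt{CM}\subseteq\mathtt{CM}_{k+1}\subseteq\mathtt{CM}_k,\qquad\bigcap_k\mathtt{CM}_k=\mathtt{CM}.$$

*Every $\mathsf C\in\mathtt{CM}_k$ satisfies $\mathsf C\le e^{Nd^2/k}\,\Phi_k(\mathsf C)$. In particular, $\Gamma(\mathtt{CM},\mathtt{CM}_k)\le e^{Nd^2/k}$.*

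The proof is in App. D. Applying the inequality to both outcomes of a test shows that its acceptance probabilities on $\mathsf C$ and $\Phi_k(\mathsf C)$ differ by at most $Nd^2/k$. The inner and outer sets therefore both converge at this rate.

For any $\mathsf T\ge0$, the SDP value $v_k=\max_{\mathsf C\in\mathtt{CM}_k}\mathrm{tr}(\mathsf T\mathsf C)$ obeys

$$e^{-Nd^2/k}v_k\le\max_{\mathsf C\in\mathtt{CM}}\mathrm{tr}(\mathsf T\mathsf C)\le v_k.$$

Every process that needs quantum memory, separable or not, is excluded at a finite level. For fixed $N$ and $d$, the size of the SDP is polynomial in the inverse accuracy.

## 5 Concluding Discussion & Outlook

Each inclusion in the hierarchy of Ref. [6] is exponentially wide in the number of times. In particular, a separable process can be almost as hard to imitate with classical memory as with shared randomness alone. Separable channels do not account for this effect, since they improve on classical memory by at most a factor $d$, however long the process runs. Theorem 3 supplies the complete family of criteria that entanglement witnesses cannot provide.

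Two limitations remain. We have not found the exact exponential rate of $\Gamma(\mathtt{CM},\mathtt{SEP})$: our bounds on its base differ by a factor of order $\ln d$, and Lem. 5 only rules out improving the choice of basis. Also, Lems. 3 and 6 use random constructions, and the lower bound in Eq. (7) is informative only for large $N$. Explicit examples with comparable gaps at small $N$ would be useful benchmarks for quantum memories.

## A Upper Bounds and the Two Exact Gaps

Let $Y\ge0$ act on a space with a $d$-dimensional tensor factor $Q$, and let $\Delta_Q$ dephase $Q$ in the computational basis. Then

$$Y\le d\,\mathrm{tr}_Q(Y)\otimes\mathbb 1_Q,\qquad Y\le d\,\Delta_Q(Y).\tag{10}$$

To see this, average $Y$ over conjugation by the $d^2$ Weyl unitaries on $Q$, or by the $d$ diagonal ones, and keep only the identity term.

Furthermore, any nonzero $\mathsf L\ge0$ on $A_jB_j$ satisfies

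$$\mathsf L\le\mathrm{tr}(\mathsf L)\,\mathsf L'\quad\text{for some channel }\mathsf L'.\tag{11}$$

With $\sigma=\mathsf L/\mathrm{tr}\,\mathsf L$, one can take $\mathsf L'=\sigma+(\mathbb 1-\mathrm{tr}_{B_j}\sigma)\otimes\mathbb 1/d$.

*Proof of Lem. 1.* Let $\mathsf R=\mathbb 1_{A_jB_j}/d$ be the completely depolarising channel. By Eq. (10), every channel is at most $d^2\mathsf R$, and every state is at most $d\,(\mathbb 1/d)$. For a mixed memoryless process this gives

$$\sum_xp_x\,\rho^{(x)}\otimes\bigotimes_{j}\mathsf L_j^{(x)}\le d^{2N-3}\,\frac{\mathbb 1}d\otimes\Big(\sum_xp_x\mathsf L_1^{(x)}\Big)\otimes\mathsf R^{\otimes(N-2)}.$$

The process on the right is memoryless.

For $\mathsf C\in\mathtt{CM}$, sum over $h_{N-1}$ in Eq. (3), so that the last factor is a channel. Apply Eq. (11) to the $N-2$ intermediate factors. This bounds $\mathsf C$ by a nonnegative combination of memoryless processes. The traces of the elements of an instrument sum to $d$, so the total weight is $d^{N-2}$.

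For $\mathsf C\in\mathtt{SEP}$, apply Eq. (11) at every step of every product term. The total weight is $\mathrm{tr}\,\mathsf C=d^{N-1}$.

For $\mathsf C\in\mathtt{QM}$, Eqs. (2) and (10) give $\mathsf C_j\le d^2\,\mathsf C_{j-1}\otimes\mathsf R$. Hence

$$\mathsf C\le d^{2N-3}\,\Delta_{B_0}(\mathsf C_1)\otimes\mathsf R^{\otimes(N-2)}.$$

By Eq. (2), each block $\langle a|\mathsf C_1|a\rangle$ is $\langle a|\mathsf C_0|a\rangle$ times a channel. The process on the right is therefore in $\mathtt{MM}$. ∎

*Proof of Lem. 2.* Write $[d]=\{0,\dots,d-1\}$. Pick $(a,b)\in[d]^2$ uniformly, emit $|a\rangle$, and apply the Weyl unitary $X^aZ^b$ at every step. This defines $\mathsf C\in\mathtt{MM}$.

Suppose $\mathsf C\le g\mathsf D$ with $\mathsf D\in\mathtt M$. Measure both Choi states in the computational basis on site $0$ and in the Bell basis on every other site. For some probability distributions $q_j$ we obtain

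$$d^{-2}\le g\,q_0(a)\prod_{j=1}^{N-1}q_j(a,b)\qquad\text{for all }a,b.$$

Take geometric means over $(a,b)$. That of $q_0$ is at most $d^{-1}$, and that of each other $q_j$ is at most $d^{-2}$. Thus $g\ge d^{2N-3}$.

Next, consider the process in $\mathtt{CM}$ that measures each $A_j$ in the computational basis and emits the result on $B_{j+1}$, with $B_0$ and $B_1$ in the state $|0\rangle$. Feed in independent uniform digits $u_1,\dots,u_{N-1}$, and accept if $B_{j+1}$ displays $u_j$ for all $j\le N-2$. This process always passes. A memoryless process, with transition probabilities $q_j(\cdot|\cdot)$ in the computational basis, passes with probability

$$d^{-(N-1)}\sum_u\prod_{j=1}^{N-2}q_{j+1}(u_j|u_{j+1})=d^{-(N-2)},$$

as one sees by summing over $u_1,u_2,\dots$ in turn. By linearity the same holds throughout $\mathtt{MM}$. ∎

## B Separable Processes Far from Classical Memory

We use the standard identity [17]

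$$\int|\phi\rangle\langle\phi|^{\otimes k}\,\mathrm d\phi=\binom{m+k-1}{k}^{-1}\Pi_k,\tag{12}$$

where $\phi$ is a Haar-random unit vector in $\mathbb C^m$ and $\Pi_k$ projects onto $\mathrm{Sym}^k(\mathbb C^m)$.

*Proof of Lem. 3.*

**The basis.** For every string $v$ over $[d]$ of length $0,\dots,n-1$, draw an independent Haar unitary $U_v$ on $\mathbb C^d$. For $x\in[d]^n$, put

$$\psi_{x,j}=U_{x_{>j}}|x_j\rangle,\qquad\psi_x=\psi_{x,1}\otimes\dots\otimes\psi_{x,n},$$

where $x_{>j}=(x_{j+1},\dots,x_n)$. If $j$ is the last position at which $x$ and $x'$ differ, then $\psi_{x,j}\perp\psi_{x',j}$. The $\psi_x$ are therefore an orthonormal basis. Measuring in reverse order reveals $x$, because the labels already found determine the next basis. For fixed $x$, the $n$ factors of $\psi_x$ are independent Haar-random vectors.

Given unit vectors $y_1,\dots,y_n$, define

$$r_j(x)=d\,|\langle y_j|\psi_{x,j}\rangle|^2\le d,\qquad\Lambda_j(x)=\prod_{i\le j}r_i(x),\qquad\Lambda_0=1.$$

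Let $p$ attain the maximum in Eq. (4). For fixed $y_j$, Eq. (12) gives $\mathbb E\,r_j(x)^p=\mu^p$, where $\mu=d\binom{d+p-1}{p}^{-1/p}\ge1$. Define a threshold and lists of suffixes by

$$T=e\,d^{n/p}\mu^n=e\,(d/\lambda_d)^n,$$

$$\mathcal S_j=\{v\in[d]^{n-j}:\ \Lambda_j(u,v)>T\text{ for some }u\in[d]^j\}.$$

For a given basis, $\mathcal S_j$ depends only on $y_1,\dots,y_j$.

**All lists are short.** We claim that the unitaries can be chosen so that

$$|\mathcal S_j|<9dn\qquad\text{for all }j\text{ and all }y_1,\dots,y_j.\tag{13}$$

The unit sphere of $\mathbb C^d$ has a Euclidean $1/(dn)$-net with at most $(1+2dn)^{2d}\le(3dn)^{2d}$ points. Replace each $y_i$ by a nearest net point, and call the resulting quantities $r_i'$. The operator-norm distance between two rank-one projectors is at most the distance between their unit vectors, so $r_i\le r_i'+1/n$. Thus $v\in\mathcal S_j$ implies the event

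$$E_v:\qquad\prod_{i\le j}\big(r_i'(u,v)+1/n\big)>T\quad\text{for some }u\in[d]^j.$$

Fix $j$ and the net points. By Minkowski's inequality and independence, each such product has $p$th moment at most $(\mu+1/n)^{pj}\le(e\mu^n)^p$. Markov's inequality and a union bound over $u$ give $\Pr E_v\le d^{j-n}$. Hence $\sum_v\Pr E_v\le1$.

The event $E_v$ involves only unitaries indexed by strings that end in $v$. The events for distinct $v\in[d]^{n-j}$ are consequently independent. The probability that at least $\ell=9dn$ of them occur is at most

$$\frac{(\sum_v\Pr E_v)^\ell}{\ell!}\le(e/\ell)^\ell\le(3dn)^{-9dn}.$$

There are at most $n(3dn)^{2dn}$ choices of $j$ and net points, so the total failure probability is less than one. We now fix a basis satisfying Eq. (13).

**Sequential measurements.** Splitting POVM elements into rank-one parts cannot lower the success probability. We may therefore write the $j$th POVM, given the earlier outcomes $h_{<j}$, as

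$$\{\,d\,w(h_j|h_{<j})\,|y_j\rangle\langle y_j|\,\}_{h_j},$$

where the unit vector $y_j$ depends on $h_{\le j}$. Taking the trace shows that $w(\cdot|h_{<j})$ is a probability distribution. Let $\mathbb E_w$ denote the average with respect to $w(h)=\prod_jw(h_j|h_{<j})$. Completeness of the POVM gives

$$\mathbb E_w[r_j(x)\mid h_{<j}]=1\qquad\text{for every }x.\tag{14}$$

On input $\psi_x$, the record $h$ has probability $w(h)\Lambda_n(x)$. The best guess therefore succeeds with probability $d^{-n}\,\mathbb E_w\max_x\Lambda_n(x)$.

Suppose $\Lambda_n(x)>T$, and let $j$ be the first index with $\Lambda_j(x)>T$. Then $\Lambda_j(x)\le dT$ and $v=x_{>j}$ lies in $\mathcal S_j$. For $i>j$, the factor $r_i(x)$ depends on $x$ only through $v$, so we write it as $r_i(v)$. For every record we obtain

$$\max_x\Lambda_n(x)\le T+dT\sum_{j=1}^n\ \sum_{v\in\mathcal S_j}\ \prod_{i>j}r_i(v).$$

Conditioned on $h_{\le j}$, the list $\mathcal S_j$ is fixed, and each product has mean one by Eq. (14). Equation (13) now yields

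$$d^{-n}\,\mathbb E_w\max_x\Lambda_n(x)\le d^{-n}T(1+9d^2n^2)\le\beta_n.\tag{15}$$

This proves the lemma. ∎

*Proof of Lem. 4.* Let $n=\lceil\sqrt N\rceil\le2\sqrt N$. If $N\le2n$, then $\lambda_d^N\le d^{4\sqrt N}$ and the claimed bound exceeds one. Otherwise put $b=\lfloor(N-1)/n\rfloor-1$, so that

$$1\le b\le\sqrt N,\qquad bn\ge N-2n.$$

Divide the first $(b+1)n$ steps into consecutive blocks of length $n$. During block $c\le b$, the process stores its inputs and then measures them in the basis $\{\psi_x\}$. During block $c+1$, it emits the digits of the result as computational basis states. It discards all other inputs, and all other outputs are $|0\rangle$.

Apart from factors $\mathbb 1$ and $|0\rangle\langle0|$, the Choi operator of this process is

$$\bigotimes_{c=1}^b\ \sum_x|\bar\psi_x\rangle\langle\bar\psi_x|_{\text{inputs of block }c}\otimes|x\rangle\langle x|_{\text{outputs of block }c+1}.$$

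Every term is a product over all the individual systems, so the process is in $\mathtt{SEP}$.

The test draws independent uniform strings $x^{(1)},\dots,x^{(b)}$. It feeds $\psi_{x^{(c)}}$ into block $c$, and $|0\rangle$ into the remaining steps. It measures the outputs in the computational basis and accepts if all strings are announced correctly. The process above always passes.

Now take a process of the form (3). By convexity we may fix $h_0$. The instrument at step $j$, followed by the test's measurement of $B_j$, is a POVM on $A_j$ selected by earlier outcomes. Refine these POVMs to rank one as before. Given the record of the first $bn$ steps, the later outcomes are independent of the strings $x^{(c)}$. The announced strings are thus a randomised function of that record, and the acceptance probability is at most

$$\mathbb E_w\prod_{c=1}^b\Big[d^{-n}\max_x\Lambda_n^{(c)}(x)\Big],$$

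where $\Lambda_n^{(c)}$ is formed from the vectors $y_j$ of block $c$.

Conditioned on the earlier blocks, block $c$ undergoes a sequential measurement, so Eq. (15) applies to it. Averaging from the last block to the first bounds the acceptance probability by

$$\beta_n^b\le(112d^2N)^{\sqrt N}\lambda_d^{2n-N}\le(112d^6N)^{\sqrt N}\lambda_d^{-N}\le(dN)^{7\sqrt N}\lambda_d^{-N}.$$

The last inequality uses $dN^6\ge128$. ∎

*Proof of Lem. 5.* Define $r_j$ and $\Lambda_n$ as above for the given basis, now with independent Haar-random $y_j$. The success probability is $d^{-n}\,\mathbb EM$, where $M=\max_x\Lambda_n(x)$. Put $Z_q=\sum_x\Lambda_n(x)^q$ and $m_q=d^q/\binom{d+q-1}{q}$, so that $\mathbb EZ_q=(d\,m_q)^n$.

With $s_j=|\langle\psi_{x,j}|\psi_{x',j}\rangle|^2$, expanding Eq. (12) in permutations gives

$$\mathbb E\big[r_j(x)^qr_j(x')^q\big]=\frac{d^{2q}(q!)^2\sum_{i=0}^q\binom qi^2s_j^i}{d(d+1)\cdots(d+2q-1)}\le m_q^2(1+4^qs_j).$$

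For $J\subseteq\{1,\dots,n\}$, the average of $\prod_{j\in J}s_j$ over $x,x'$ is the purity $d^{-|J|}$ of the maximally mixed state on $J$. Hence $\mathbb EZ_q^2\le(1+4^q/d)^n(\mathbb EZ_q)^2$.

Since $Z_q^3\le MZ_{q-1}Z_q^2$, Hölder's inequality gives $(\mathbb EZ_q)^3\le\mathbb EM\cdot\mathbb EZ_{q-1}\cdot\mathbb EZ_q^2$. The claim follows from $m_q/m_{q-1}=dq/(d+q-1)$. ∎

## C Quantum Processes Far from Separability

*Proof of Lem. 6.* Set

$$t=\lceil N\log_2N\rceil,\qquad k=td^2,\qquad D=Nk\le\tfrac32d^2N^2\log_2N.$$

Let $U_0,\dots,U_{N-1}$ be independent Haar unitaries on $\mathbb C^d\otimes\mathbb C^D$. Start from $U_0|0\rangle|0\rangle$, apply $U_j$ at step $j$, and finally discard the environment. The resulting process $\mathsf C$ has rank at most $D$.

For a product unit vector $\phi=\bigotimes_j\phi_j$ over the sites,

$$f(\phi):=\langle\phi|\mathsf C|\phi\rangle=\|K_{N-1}\cdots K_0|0\rangle\|^2.$$

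Here a Schmidt decomposition $\phi_j=\sum_as_a\,e_a\otimes f_a$ defines

$$K_jv=\sum_as_a(\langle f_a|\otimes\mathbb 1)\,U_j(\bar e_a\otimes v).$$

The operator $K_0$ has the same form with the single term $|0\rangle\otimes\phi_0$.

**One step.** For a fixed unit vector $v$, the vectors $U_j(\bar e_a\otimes v)$ are the columns of a Haar isometry $V:\mathbb C^d\to\mathbb C^m$, where $m=dD$. Thus $K_jv=F(V)$ for the linear map $F(V)=\sum_as_a(\langle f_a|\otimes\mathbb 1)V|a\rangle$.

Realise $V$ through the polar decomposition $G=VR$ of an $m\times d$ matrix of independent standard complex Gaussians. Then $V$ and $R$ are independent, and $\mathbb ER=r\mathbb 1$ by unitary invariance. Since $F(G)$ is a standard Gaussian vector in $\mathbb C^D$, Jensen's inequality gives

$$r^{2k}\,\mathbb E\|F(V)\|^{2k}\le\mathbb E\|F(G)\|^{2k}=D(D+1)\cdots(D+k-1).$$

Wick's formula gives $\mathbb E\,\mathrm{tr}R^2/d=m$ and $\mathbb E\,\mathrm{tr}R^4/d=m(m+d)$. By Hölder's inequality, $m^3\le r^2m(m+d)$, that is, $r^2\ge dD/(1+1/D)$. It follows that

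$$\mathbb E\|K_jv\|^{2k}\le(e^{k/D}/d)^k.$$

Conditioning successively on the earlier unitaries and using $D=Nk$, we obtain $\mathbb Ef(\phi)^k\le(e\,d^{-N})^k$.

**All product vectors.** We use the moment argument of Ref. [17]. Let $\Pi$ project onto $\bigotimes_j\mathrm{Sym}^k(\mathcal H_j)$. This space contains every $\phi^{\otimes k}$, and its dimension is at most $\binom{k+d^2}{d^2}^N\le[e(1+t)]^{Nd^2}$. By Eq. (12),

$$\max_\phi f(\phi)^k\le\mathrm{tr}(\Pi\,\mathsf C^{\otimes k})\le[e(1+t)]^{Nd^2}\int f(\phi)^k\prod_j\mathrm d\phi_j.$$

Take expectations and use $1+t\le N^2$. Some choice of the unitaries then satisfies

$$\max_\phi f(\phi)\le e\,[e(1+t)]^{N/t}d^{-N}\le e\,(eN^2)^{1/\log_2N}d^{-N}\le30\,d^{-N}.$$

For this choice, every $\mathsf S\in\mathtt{SEP}$ obeys

$$\mathrm{tr}(\hat{\mathsf C}\hat{\mathsf S})\le30\,d^{1-2N}\le\frac1{Dg}.$$

The rank bound gives $\mathrm{tr}\,\hat{\mathsf C}^2\ge1/D$. Hence $\mathsf C\le g'\mathsf S$ implies $g'\ge g$.

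For the test, prepare the Choi state and accept on the projector $P$ onto the eigenspaces of $\hat{\mathsf C}$ with eigenvalue at least $\varepsilon/D$. The rank bound gives $\mathrm{tr}(P\hat{\mathsf C})\ge1-\varepsilon$. Since $P\le D\hat{\mathsf C}/\varepsilon$, we also have $\mathrm{tr}(P\hat{\mathsf S})\le1/(\varepsilon g)$. ∎

## D Convergence of the SDP Hierarchy

*Proof of Thm. 3.*

**Outer approximation.** Discarding one copy of each extended site preserves Eq. (9), so $\mathtt{CM}_{k+1}\subseteq\mathtt{CM}_k$.

Given $\mathsf C\in\mathtt{CM}$, refine the initial ensemble and the intermediate instruments to rank one, and sum over the last outcome. Then

$$\hat{\mathsf C}=\mathbb E_h[\varphi_0\otimes\dots\otimes\varphi_{N-2}\otimes\tau],\tag{16}$$

where the pure state $\varphi_j$ depends on $h_{\le j}$, the state $\tau$ depends on $h_{\le N-2}$, and

$$\mathbb E[\mathrm{tr}_{B_j}\varphi_j\mid h_{<j}]=\mathbb 1/d\quad(1\le j\le N-2),\qquad\mathrm{tr}_{B_{N-1}}\tau=\mathbb 1/d.\tag{17}$$

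Conversely, Eqs. (16) and (17) imply Eq. (3), with intermediate instrument elements $d\Pr(h_j|h_{<j})\,\varphi_j$ and final channel $d\tau$.

The state $X=\mathbb E_h[\varphi_0^{\otimes k}\otimes\dots\otimes\varphi_{N-2}^{\otimes k}\otimes\tau]$ has the required support and marginal. It satisfies Eq. (9) by Eq. (17). Thus $\mathtt{CM}\subseteq\mathtt{CM}_k$.

**Inner approximation.** Consider a site of dimension $m$. By Carathéodory's theorem, some finitely supported distribution $\nu$ on pure states reproduces the Haar average of $\varphi^{\otimes(k+1)}$. The operators $M_\varphi=\binom{m+k-1}{k}\nu(\varphi)\varphi^{\otimes k}$ then form a POVM on $\mathrm{Sym}^k(\mathbb C^m)$.

Let $F_i$ swap copies $i$ and $k+1$, so that $\Pi_{k+1}=\frac1{k+1}(\mathbb 1+\sum_{i\le k}F_i)(\Pi_k\otimes\mathbb 1)$. For any operator $Y$ on $\mathrm{Sym}^k(\mathbb C^m)$ with one-copy marginal $Y_1$, Eq. (12) gives

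$$\sum_\varphi\mathrm{tr}(M_\varphi Y)\,\varphi=\frac{kY_1+\mathrm{tr}(Y)\mathbb 1}{k+m}.\tag{18}$$

Let $X$ certify $\mathsf C\in\mathtt{CM}_k$, and measure each extended site with this POVM. Let $h_j=\varphi_j$ be the outcomes and $\tau$ the conditional state of the last site. By Eq. (18),

$$\mathbb E_h[\varphi_0\otimes\dots\otimes\varphi_{N-2}\otimes\tau]=\Phi_k(\hat{\mathsf C}).$$

By Eq. (9), one copy of $A_j$ is maximally mixed conditioned on any record $h_{<j}$. For $j=N-1$, this is the second condition in Eq. (17). For $1\le j\le N-2$, applying Eq. (18) to the conditional state of site $j$ gives

$$\mathbb E[\mathrm{tr}_{B_j}\varphi_j\mid h_{<j}]=\frac{k/d+d}{k+d^2}\,\mathbb 1=\frac{\mathbb 1}d,$$

which is the first condition. Therefore $\Phi_k(\mathsf C)\in\mathtt{CM}$.

Expand $\Phi_k$ as a sum of completely positive maps and keep only the identity term. This yields

$$\mathsf C\le(1+d/k)(1+d^2/k)^{N-2}\,\Phi_k(\mathsf C)\le e^{Nd^2/k}\,\Phi_k(\mathsf C).$$

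**Completeness.** If $\mathsf C$ lies in every $\mathtt{CM}_k$, it is the limit of the processes $\Phi_k(\mathsf C)\in\mathtt{CM}$. It remains to show that $\mathtt{CM}$ is closed.

Let $\mathcal K_j$ be the set of Choi operators of sequences of conditional instruments on sites $j,\dots,N-1$, with all outcomes summed over. The set $\mathcal K_{N-1}$ of channels is compact. All elements of $\mathcal K_{j+1}$ have the same trace, so $\mathcal K_j$ consists exactly of those members of

$$d\cdot\mathrm{conv}\{\sigma\otimes Z:\ \sigma\text{ a state on site }j,\ Z\in\mathcal K_{j+1}\}$$

whose marginal on $A_j$ is proportional to $\mathbb 1$. In finite dimensions the convex hull of a compact set is compact, so every $\mathcal K_j$ is compact by induction. Hence so is $\mathtt{CM}=\mathrm{conv}\{\rho\otimes Z:\ \rho\text{ a state},\ Z\in\mathcal K_1\}$. ∎
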